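\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Factorizable maps and the Connes embedding problem]
{A direct proof of the Haagerup--Musat theorem on factorizable maps and the Connes embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Haagerup and Musat that the Connes embedding problem is equivalent to an asymptotic property of factorizable quantum channels. The embedding into the ultrapower of the hyperfinite II$_1$-factor is obtained from the orthogonality of the two columns of a $2\times 2$ unitary matrix. Kirchberg's theorem on moments of unitaries is not used, and neither is the theory of Jordan homomorphisms behind it.
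\end{abstract}

\maketitle

\section{Introduction}

Factorizable maps go back to work of C.~Anantharaman-Delaroche \cite{AD} in noncommutative ergodic theory. On a matrix algebra, they are the channels obtained by coupling the system unitarily to a tracial von Neumann algebra, the \emph{ancilla}, which is then traced out. U.~Haagerup and M.~Musat proved in \cite[Theorems 3.6 and 3.7]{HM15} that the Connes embedding problem (cf.\ \cite{Con}) has a positive answer precisely when
\begin{equation}\label{eq:asym}
\lim_{k\to\infty} d_{\cb}\big(T\otimes S_k,\ \conv(\Aut(M_n(\C)\otimes M_k(\C)))\big)=0
\end{equation}
for all $n\geq 3$ and all factorizable maps $T$ on $M_n(\C)$. Here $S_k(y)=\tau_k(y)1_k$ is the completely depolarizing channel, and $\tau_k$ is the normalized trace on $M_k(\C)$. Their theorem turns the negative solution of the embedding problem \cite{JNVWY} into the existence of factorizable channels that cannot be approximated using finite dimensional ancillas. We do not use that solution.

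The hard part of the theorem is to produce an embedding of a von Neumann algebra $N$ into $\cR^\omega$ from approximations of channels. In \cite{HM15} this is reduced, through results on Schur multipliers from \cite{HM11} and the correlation matrices of Dykema and Juschenko \cite{DJ}, to Kirchberg's theorem \cite[Proposition 4.6]{Ki} that it suffices to approximate second order moments of unitaries. The later treatment of Musat and R\o rdam \cite{MR} takes this implication from \cite{HM15}. Proofs of Kirchberg's theorem can be found in \cite{Oz} and in the recent survey \cite[Theorem 2.2]{Mu}. In the latter, one first constructs a $\|\cdot\|_2$-isometry into $\cR^\omega$. One then shows in turn that it preserves unitaries, is positive, and is a Jordan homomorphism. St\o rmer's theorem \cite{St} splits it into a homomorphism and an anti-homomorphism, and the second summand is corrected by an anti-automorphism of a corner of $\cR^\omega$.

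We keep the first step of Kirchberg's argument and dispense with all the others, as well as with the reduction to Schur multipliers. A factorizable map records the inner products between all entries of the unitary that implements it. We apply this to direct sums of the unitaries
\begin{equation}\label{eq:block}
w(g,h)=\frac{1}{\sqrt2}\begin{pmatrix}1&h\\ g&-gh\end{pmatrix}
=\begin{pmatrix}1&0\\0&g\end{pmatrix}\cdot
\frac{1}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\cdot
\begin{pmatrix}1&0\\0&h\end{pmatrix},
\end{equation}
where $g,h$ are unitaries in $N$. The resulting isometry takes each $w(g,h)$ to a unitary matrix, and the orthogonality of its columns says that the isometry, once normalized, is multiplicative.

The idea that a small operator matrix can determine the product of two unitaries is familiar from Walter's $3\times3$ matrix trick \cite{Wa}. Closest to our construction is the work of Douglas and Mghirbi \cite{DM}. They associate a channel to finitely many group relations, in such a way that the memory of any device implementing the channel carries an approximate representation of the group. They use this to bound memory and ancilla size from below, and they quote the Haagerup--Musat theorem as a known result. Our channels rest on the same principle, for which we claim no priority. The contribution here is the direct proof of the theorem that it yields.

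In Section 2 we show that \eqref{eq:asym} is equivalent to two other conditions on $T$. That section follows \cite{HM15}, with some shortcuts. The new argument is in Section 3, which ends with the main result, Theorem \ref{thm:main}.

Throughout, a \emph{tracial} von Neumann algebra $N$ is one equipped with a normal faithful tracial state $\tau_N$, and $\|x\|_2=\tau_N(x^*x)^{1/2}$. We give $M_n(N)=M_n(\C)\otimes N$ the trace $\tau_n\otimes\tau_N$. Embeddings are unital, normal and trace-preserving. We write $\cR$ for the hyperfinite II$_1$-factor and fix a free ultrafilter $\omega$ on $\mathbb N$. The Connes embedding problem asks whether every tracial von Neumann algebra with separable predual embeds into $\cR^\omega$. The set of unital completely positive trace-preserving maps on $M_n(\C)$ is denoted by UCPT$(n)$.

\section{Matrix ancillas and the asymptotic property}

\begin{defi}\label{def:fact}
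For a tracial von Neumann algebra $N$ and a unitary $u\in M_n(N)$, let $T_u$ be the UCPT$(n)$-map
\[
T_u(x)=(\id_n\otimes\tau_N)\big(u^*(x\otimes 1_N)u\big),\qquad x\in M_n(\C).
\]
Such a map is said to have an {\bf exact factorization} through $M_n(\C)\otimes N$. A map is {\bf factorizable} if it has an exact factorization for some $N$.
\end{defi}

This agrees with the original definition in \cite{AD}, see \cite[Theorem 2.2]{HM11}. Note that $T_u$ does not change when $N$ is embedded into a larger algebra. If $u=(u_{ij})$ and $(e_{ij})$ are the matrix units of $M_n(\C)$, then the $(j,l)$ entry of $T_u(e_{ik})$ is
\begin{equation}\label{eq:gram}
T_u(e_{ik})_{jl}=\tau_N(u_{ij}^*u_{kl}),\qquad 1\leq i,j,k,l\leq n.
\end{equation}

We use only textbook facts about $\cR$ and $\cR^\omega$. The factor $\cR$ is generated by an increasing sequence of matrix algebras $A_1\subseteq A_2\subseteq\cdots$, and $M_k(\C)\otimes\cR\cong\cR$ for every $k$. In particular, every $M_k(\C)$ embeds into $\cR$. The ultrapower $\cR^\omega$ is the quotient of $\ell^\infty(\cR)$ by the sequences with $\lim_\omega\|x_m\|_2=0$. It is a tracial von Neumann algebra with $\tau_{\cR^\omega}([x_m])=\lim_\omega\tau_\cR(x_m)$, where $[x_m]$ denotes the class of $(x_m)_{m\geq1}$ (see, e.g., \cite[Appendix A]{BO}). Taking classes entrywise gives a surjective $*$-homomorphism $\ell^\infty(M_n(\cR))\to M_n(\cR^\omega)$, for which we use the same notation. If the $u_m\in M_n(\cR)$ are unitaries, then by \eqref{eq:gram},
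\begin{equation}\label{eq:limit}
T_{[u_m]}=\lim_\omega T_{u_m}.
\end{equation}
The convergence is in cb-norm, since the linear maps on $M_n(\C)$ form a finite dimensional space.

\begin{theorem}[Haagerup--Musat, \cite{HM15}]\label{thm:equiv}
For a UCPT$(n)$-map $T$, the following are equivalent:
\begin{enumerate}
\item $T$ has an exact factorization through $M_n(\C)\otimes N$, for some tracial von Neumann algebra $N$ that embeds into $\cR^\omega$.
\item $T$ is the cb-norm limit of a sequence of maps $T_{v_m}$, where each $v_m$ is a unitary in $M_n(\C)\otimes M_{l(m)}(\C)$, for some $l(m)\geq1$.
\item $T$ satisfies \eqref{eq:asym}.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. We have $T=T_u$ for a unitary $u\in M_n(\cR^\omega)$. Write $u=e^{ia}$ with $a$ self-adjoint, and $a=[a_m]$ for a bounded sequence of self-adjoint elements of $M_n(\cR)$. The trace-preserving conditional expectations onto $M_n(A_j)$ converge to the identity pointwise in $\|\cdot\|_2$. Replacing $a_m$ by such an expectation of it, at $\|\cdot\|_2$-distance less than $1/m$, we may assume that $a_m\in M_n(A_{j(m)})$ for some $j(m)$. The unitaries $v_m=e^{ia_m}\in M_n(A_{j(m)})$ satisfy $[v_m]=u$. By \eqref{eq:limit}, a subsequence of $(T_{v_m})$ converges to $T$.

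$(2)\Rightarrow(3)$. Let $v\in M_n(\C)\otimes M_l(\C)$ be unitary. Given $k\geq l$, write $k=ql+r$ with $0\leq r<l$. Let $w\in M_n(\C)\otimes M_k(\C)$ be the direct sum of $q$ copies of $v$ and of $1_n\otimes 1_r$. Then $T_w=(1-r/k)T_v+(r/k)\,\id_n$, so $\|T_w-T_v\|_\cb\leq 2l/k$.

Put $E=\id_n\otimes S_k$. Checking on elementary tensors, we see that
\[
(T_w\otimes S_k)(z)=E\big(w^*E(z)w\big),\qquad z\in M_n(\C)\otimes M_k(\C).
\]
The map $E$ is the average of the conjugations by the $k^2$ unitaries $1_n\otimes X^sZ^t$, $0\leq s,t<k$, where $X$ and $Z$ are the shift and clock matrices. Since the convex hull of the automorphisms is closed under composition, it contains $T_w\otimes S_k$. The distance in \eqref{eq:asym} is therefore at most
\[
\|(T-T_w)\otimes S_k\|_\cb\leq\|T-T_v\|_\cb+2l/k.
\]
Now let $k\to\infty$, and use that $\|T-T_v\|_\cb$ can be made arbitrarily small.

$(3)\Rightarrow(1)$. Choose convex combinations $V_k$ of automorphisms such that $\|T\otimes S_k-V_k\|_\cb\to0$. For fixed $k$, write $V_k(z)=\sum_j c_j\,u_j^*zu_j$, with unitaries $u_j\in M_n(\C)\otimes M_k(\C)$ and weights $c_j\geq0$ of sum $1$. Take projections $p_j\in\cR$ with $\sum_jp_j=1$ and $\tau_\cR(p_j)=c_j$. Then $w_k=\sum_ju_j\otimes p_j$ is a unitary in $M_n(M_k(\C)\otimes\cR)\cong M_n(\cR)$, and
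\[
(T-T_{w_k})(x)=(\id_n\otimes\tau_k)\big((T\otimes S_k-V_k)(x\otimes1_k)\big),\qquad x\in M_n(\C).
\]
Hence $T_{w_k}\to T$. By \eqref{eq:limit}, $T=T_{[w_k]}$, which is (1) with $N=\cR^\omega$.
\end{proof}

\section{Recovering the product of the ancilla and the embedding problem}

We begin with the observation that unitarity of the matrices \eqref{eq:block} encodes the group law.

\begin{lemma}\label{lem:block}
Let $G$ be a group, $M$ a unital $C^*$-algebra, and $\theta\colon G\to M$ a map such that
\begin{equation}\label{eq:thetablock}
\frac1{\sqrt2}\begin{pmatrix}\theta(1)&\theta(h)\\ \theta(g)&-\theta(gh)\end{pmatrix}\in M_2(M)
\end{equation}
is unitary for all $g,h\in G$. Then $\pi(g)=\theta(1)^*\theta(g)$ defines a homomorphism from $G$ into the unitary group of $M$.
\end{lemma}

\begin{proof}
The case $g=h=1$ shows that $\theta(1)$ is unitary, so $\pi(1)=1$. Multiplying \eqref{eq:thetablock} on the left by $1_2\otimes\theta(1)^*$, we see that it remains unitary when $\theta$ is replaced by $\pi$. Orthogonality of the two columns then reads
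\[
\pi(h)=\pi(g)^*\pi(gh),\qquad g,h\in G.
\]
Taking $h=g^{-1}$ gives $\pi(g^{-1})=\pi(g)^*$. Hence $\pi(h)=\pi(g^{-1})\pi(gh)$ for all $g,h\in G$, that is, $\pi$ is multiplicative. As $\pi(g)^*=\pi(g^{-1})$ is the inverse of $\pi(g)$, its values are unitaries.
\end{proof}

\begin{prop}\label{prop:embed}
Let $N$ be a tracial von Neumann algebra with separable predual. Suppose that $T_u$ satisfies condition $(2)$ of Theorem \ref{thm:equiv}, for every $n\geq3$ and every unitary $u\in M_n(N)$. Then $N$ embeds into $\cR^\omega$.
\end{prop}

\begin{proof}
Let $G$ be a countable group of unitaries generating $N$. Its linear span $A$ is a weakly dense unital $*$-subalgebra of $N$. List the unitaries $w(g,h)$, $g,h\in G$, from \eqref{eq:block} as $w_1,w_2,\ldots$, with repetitions allowed. For $m\geq2$, set
\[
u_m=w_1\oplus\cdots\oplus w_m\in M_{2m}(N).
\]
By the hypothesis, and since matrix algebras embed into $\cR$, there is a unitary $v_m\in M_{2m}(\cR)$ with $\|T_{u_m}-T_{v_m}\|_\cb<1/m$.

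Let $z_{r,m}\in M_2(\cR)$ be the $r$-th diagonal $2\times2$ block of $v_m$ if $m\geq\max\{r,2\}$, and zero otherwise. For each $r$, the sequence $(z_{r,m})_{m\geq1}$ defines a contraction $z_r\in M_2(\cR^\omega)$. By \eqref{eq:gram}, the inner product of two entries of $v_m$ is within $1/m$ of the inner product of the corresponding entries of $u_m$. Passing to the limit along $\omega$, we get
\begin{equation}\label{eq:same}
\tau_{\cR^\omega}\big((z_r)_{ij}^*(z_s)_{kl}\big)=\tau_N\big((w_r)_{ij}^*(w_s)_{kl}\big),
\qquad r,s\geq1,\quad i,j,k,l\in\{1,2\}.
\end{equation}

The entries of the $w_r$ span $A$. By \eqref{eq:same}, any linear combination of them has the same $2$-norm as the corresponding combination of entries of the $z_r$. Since the traces are faithful, there is a well-defined linear map
\[
\theta\colon A\to\cR^\omega,\qquad \theta\big((w_r)_{ij}\big)=(z_r)_{ij},
\]
and it preserves inner products. It also follows from \eqref{eq:same} that $\|z_r\|_2=\|w_r\|_2=1$. The positive elements $1-z_r^*z_r$ and $1-z_rz_r^*$ thus have trace zero, so $z_r$ is unitary.

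If $w_r=w(g,h)$, then $z_r$ is the matrix \eqref{eq:thetablock}. Hence Lemma \ref{lem:block} applies to the restriction of $\theta$ to $G$. By linearity, $\pi(a)=\theta(1)^*\theta(a)$ is a unital $*$-homomorphism from $A$ into $\cR^\omega$. It preserves the trace, because $\theta$ preserves inner products:
\[
\tau_{\cR^\omega}(\pi(a))=\tau_{\cR^\omega}\big(\theta(1)^*\theta(a)\big)=\tau_N(a),\qquad a\in A.
\]
Finally, $\pi$ extends to $N$ in the usual way. If $P\subseteq\cR^\omega$ is the von Neumann algebra generated by $\pi(A)$, then $\pi$ extends to a unitary $U\colon L^2(N)\to L^2(P)$ with $U1=1$. This unitary carries left multiplication by $a\in A$ to left multiplication by $\pi(a)$. So $x\mapsto UxU^*$ is a trace-preserving isomorphism of $N$ onto $P$.
\end{proof}

We can now prove the main result.

\begin{theorem}[Haagerup--Musat, \cite{HM15}]\label{thm:main}
The following are equivalent:
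\begin{enumerate}
\item The Connes embedding problem has a positive answer.
\item For all $n\geq3$, the three equivalent conditions of Theorem \ref{thm:equiv} hold for every factorizable UCPT$(n)$-map.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $T=T_u$, with $u\in M_n(N)$. We may replace $N$ by the von Neumann algebra generated by the entries of $u$. Being tracial and finitely generated, it has separable predual, and so it embeds into $\cR^\omega$. This is the first condition of Theorem \ref{thm:equiv}.

$(2)\Rightarrow(1)$. Proposition \ref{prop:embed} applies to every tracial von Neumann algebra with separable predual.
\end{proof}

\begin{rem}
The proof in \cite{HM15} uses only Schur multipliers, that is, the maps $T_u$ with $u$ diagonal. It therefore shows in addition that these suffice in Theorem \ref{thm:main}\,(2). This refinement is not part of the theorem, and we do not reprove it. It is the restriction to Schur multipliers that brings in anti-homomorphisms: a family of unitaries in $N$ is also a family of unitaries in the opposite algebra $N^{\mathrm{op}}$, with the same inner products. By contrast, the matrix $w(g,h)$, with its entries read in $N^{\mathrm{op}}$, is unitary only when $gh=hg$.
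\end{rem}

\end{document}
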